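\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{quest}[theo]{Question}

\title[The skein module of a surface times a circle]{The skein module of a surface times a circle over Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Kauffman bracket skein module of $\Sigma_g\times S^1$ over $\Q[A^{\pm1}]$, torsion included, for every genus $g\geq1$. It is the direct sum of $2^{2g+1}+2g-1$ explicitly presented modules of rank one and of countably many copies of each cyclotomic field. Over $\Z[A^{\pm1}]$ we compute the quotient by the torsion for $g\geq2$.
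\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kauffman bracket skein module} $KM(M;R,A)$, introduced by Przytycki and Turaev, is spanned by the framed links of an oriented 3-manifold $M$. It depends on a commutative ring $R$ and a unit $A\in R$. Over the field $\Q(A)$ it is called the \emph{skein space} $K(M)$, and it has finite dimension when $M$ is closed \cite{GJS}.

Let $\Sigma_g$ be the closed oriented surface of genus $g$. Carrega \cite{Car} found $9$ generators of the skein space of the 3-torus $\Sigma_1\times S^1$, and Gilmer \cite{Gil} proved that they are independent. Gilmer--Masbaum \cite{GM} and Detcherry--Wolff \cite{DW} extended this to every genus: $K(\Sigma_g\times S^1)$ has dimension $2^{2g+1}+2g-1$. For an extension to higher rank see \cite{GJV}.

The generating sets of \cite{Car,DW} require all the elements $A^n-A^{-n}$ to be invertible, and so they lose the torsion and the behaviour at roots of unity. Few skein modules have been computed without this hypothesis; see \cite{HP} for $S^2\times S^1$ and \cite{BLP} for a recent list. It is known that the module of $\Sigma_g\times S^1$ does have torsion \cite{BD}.

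\begin{quest}
What is the skein module of $\Sigma_g\times S^1$ when no $A^n-A^{-n}$ is inverted?
\end{quest}

We answer this over $\Lambda=\Q[A^{\pm1}]$. Let $\Phi_d\in\Lambda$ be the $d$-th cyclotomic polynomial. For $e\geq0$ define three $\Lambda$-modules of rank one, with generators $p,p_1,p_2,\ldots$ and one relation for each $d\geq1$:
$$
\begin{array}{c|c|c}
 & 4\nmid d & 4\mid d\\ \hline
M_e & \Phi_d\,(p-\Phi_d^e\,p_d)=0 & \Phi_d\,(p-\Phi_d^e\,p_d)=0\\
M'_e & \Phi_d\,(p-\Phi_d^e\,p_d)=0 & p=\Phi_d^e\,p_d\\
M''_e & \Phi_d\,(p-\Phi_d^e\,p_d)=0 & p_d=0
\end{array}
$$

\begin{theo}\label{main}
For every $g\geq1$ the module $KM(\Sigma_g\times S^1;\Lambda,A)$ is isomorphic to
$$
\Lambda^3\oplus\bigoplus_{i=1}^{g-1}\big(M_{2i}\oplus M'_{2i}\big)\oplus\big(M''_{2g-2}\big)^{2^{2g+1}-2}\oplus\bigoplus_{d\geq1}(\Lambda/\Phi_d)^{(\infty)},
$$
where $(\infty)$ denotes a countably infinite direct sum. In particular a skein is zero if and only if it is zero over $\Q(A)$ and at every root of unity.
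\end{theo}

For $g=1$ the summands of rank one correspond to the $9$ generators of \cite{Car}. In higher genus the generators $p$ are explicit polynomials in the fibre, possibly together with one non-separating curve.

Over $\Z[A^{\pm1}]$ we do not determine the torsion, but we determine the quotient by it. Put
$$
\cP_e=\bigcup_{n\geq1}(A^n-A^{-n})^{-e}\,\Z[A^{\pm1}]\subset\Q(A),
$$
and let $\cP_e^{\rm odd}$ be the same union over odd $n$.

\begin{theo}\label{free}
For $g\geq2$ the quotient of $KM(\Sigma_g\times S^1;\Z[A^{\pm1}],A)$ by its torsion is isomorphic to
$$
\Z[A^{\pm1}]^3\oplus\cP_{2g-2}\oplus\bigoplus_{i=1}^{g-1}\cP_{2i}\oplus\bigoplus_{i=1}^{g-2}\big(2\cP_{2i}+\cP_{2i-1}\big)\oplus\big(\cP^{\rm odd}_{2g-2}\big)^{2^{2g+1}-2}.
$$
\end{theo}

This module is not finitely generated, whereas March\'e's conjecture \cite[Conjecture 1.1]{DW} predicts a free module of finite rank. Connected sums that violate the conjecture were found in \cite{Bak,BKSW}.

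Our tools are the arrow diagrams of Dabkowski and Mroczkowski \cite{DM} and the formula of Frohman and Gelca \cite{FG}. The lower bounds come from variants of Turaev's shadow state sums \cite{Tur} and of the Yang--Mills measure \cite{BFK,FK}. For the upper bound we simplify multicurves by means of their dual graphs, as in \cite{DW}, but with moves that need no division and that resemble Stallings folds. The main step is Theorem~\ref{gen}: after localizing at $\Phi_d$, the multiples of $\Phi_d$ form a free module.

\section{The result}

\subsection{Definition of skein module}

The module $KM(M;R,A)$ is generated over $R$ by the isotopy classes of framed links in $M$, including $\varnothing$. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial component equals $-A^2-A^{-2}$. The module commutes with change of ring and is graded by $H_1(M;\Z_2)$.

Until the end of the last subsection, $\Sigma=\Sigma_g$ with $g\geq2$. We set
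$$
k=2g-2,\quad r=2^{2g+1}+2g-1,\quad q=A^2,\quad \{n\}=A^n-A^{-n},\quad \Delta(x)=x-x^{-1}.
$$
We write $z$ for the fibre $\{*\}\times S^1$, $\theta$ for its $\Z_2$-homology class, and $w=z^2-4$. For a function $f(x)$ put $\tr f=f(x)+f(x^{-1})$. We read $\tr f$ as a function of $z=x+x^{-1}$, so that $w=\Delta(x)^2$.

\begin{theo}[\cite{GM}, {\cite[Section 1]{DW}}]\label{DW}
The space $K(\Sigma\times S^1)$ has dimension $r$. Every torsion element of $KM(\Sigma\times S^1;\Z[A^{\pm1}],A)$ is killed by a product of elements $\{n\}$, $n\geq1$.
\end{theo}

\subsection{Diagrams}

A framed link in the product of an oriented surface and $S^1$ is represented by a diagram on the surface with \emph{arrows}. These mark the passages through a fixed level of $S^1$ and point in the rising direction. By \cite{DM} (see also \cite[Proposition 2.1]{DW}), isotopy is generated by the framed Reidemeister moves, the cancellation of opposite arrows, and the move that pushes an arrow through a crossing and switches the crossing.

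Call a diagram \emph{flat} if it has no crossings. A curve of a flat diagram has two \emph{sides} $h$ and $\bar h$. Let $\xi_h$ be the operation of adding an arrow that has $h$ on its left, and put
$$
x_h=A\xi_h,\qquad \delta_{hh'}=x_h-x_{h'}^{-1},\qquad \Delta_h=\delta_{hh}.
$$

\begin{prop}\label{pres}
The skein module is generated by the flat diagrams, up to isotopy and cancellation of arrows, with two kinds of relations. A circle without arrows that bounds an empty disc equals $-q-q^{-1}$. If $D'$ is obtained from $D$ by surgery along an arc that ends on the sides $h,h'$, and the dual arc ends on the sides $i,i'$, then
\begin{equation}\label{surg}
\delta_{hh'}\,D=\delta_{ii'}\,D' .
\end{equation}
\end{prop}
\begin{proof}
Kauffman's expansion into flat diagrams respects the framed Reidemeister moves, so only the last move gives a new relation. Let $\xi_1,\xi_3$ add outgoing arrows at the two ends of one strand of the crossing, and let $D,D'$ be the smoothings. The move reads $\xi_1(AD+A^{-1}D')=\xi_3^{-1}(A^{-1}D+AD')$, which is \eqref{surg}. The other strand gives the other order of $i,i'$.
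\end{proof}

\subsection{The skein algebra of the 2-torus}

Let $a\subset\Sigma$ be a simple closed curve with a side $h$. The skein algebra of the torus $a\times S^1$ is spanned by $\varnothing$ and the Chebyshev elements $(n,s)_T=(-n,-s)_T$, where $(1,s)_T=\xi_h^sa$ and $(0,s)_T=\tr x^s$. With the first factor on the side $h$, the formula of \cite{FG} is
\begin{equation}\label{FG}
(n,s)_T\,(n',s')_T=A^{sn'-ns'}(n+n',s+s')_T+A^{ns'-sn'}(n-n',s-s')_T .
\end{equation}
Define $x^s a^{(n)}=A^{ns}(n,s)_T$, where $x=x_h$, and extend linearly to Laurent polynomials in $x$. Then $f(x)a^{(-n)}=f(x^{-1})a^{(n)}$ and $f(x)a^{(0)}=\tr f$. Formula \eqref{FG} becomes
\begin{equation}\label{merge}
f(x,x')\,a^{(n)}\cdot a^{(n')}=f(x,q^{-n}x)\,a^{(n+n')}+f(x,q^nx^{-1})\,a^{(n-n')},
\end{equation}
where $x'$ is the variable of the second factor. In particular a fibre on the side $h$ acts as $x_h+x_h^{-1}$. The variable of the other side is $x_{\bar h}=q^nx_h^{-1}$.

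\begin{defn}
A \emph{multicurve} $\gamma$ is a family of disjoint, essential, pairwise non-parallel curves $a$, each with a \emph{length} $n_a\geq1$. Its \emph{graph} has a vertex for each complementary region $F$, an edge for each curve, and a half-edge for each side. Let $B_\gamma$ be the commutative algebra over the ground ring with generators $z_F$, $x_h^{\pm1}$ and relations
$$
x_h+x_h^{-1}=z_F\quad(h\text{ at }F),\qquad x_hx_{\bar h}=q^{n_a}\quad(h\text{ a side of }a).
$$
Each $f\in B_\gamma$ defines a skein $f\gamma=f\prod_a a^{(n_a)}$, where $z_F$ is a fibre over $F$.
\end{defn}

The part of a diagram inside a disc is a polynomial in $z$. So by \eqref{merge} the submodules $B_\gamma\gamma$ span the skein module. For $h,h'$ at the same vertex we have in $B_\gamma$
$$
2\delta_{hh'}=\Delta_h+\Delta_{h'},\qquad 2(x_h-x_{h'})=\Delta_h-\Delta_{h'},\qquad (x_h-x_{h'})\delta_{hh'}=0 .
$$

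\subsection{State sums}

A \emph{colouring} of a flat diagram assigns a positive integer $m_F$ to each region, so that the two colours along each curve differ by $2$ or are both $1$. Its \emph{weight} is the product of the following factors:
\begin{itemize}
\item $\{m_F\}^{\chi(F)}$ for each region;
\item $-1$ for each curve between distinct colours;
\item $A^{(m^2-m'^2)/4}$ for each arrow with $m$ on its left and $m'$ on its right.
\end{itemize}
Thus $x_h$ has the value $A^{\pm m}$ if the side $h$ has colour $m$ and $\bar h$ has colour $|m\mp2|$.

\begin{lem}\label{local}
Fix the colours outside the disc where a relation of Proposition~\ref{pres} takes place. Then its two members have the same total weight.
\end{lem}
\begin{proof}
For the circle this is the identity $\{m+2\}+\{m-2\}=(q+q^{-1})\{m\}$, with $\{0\}=0$ and $\{-1\}=-\{1\}$.

For \eqref{surg}, let $m_1,\dots,m_4$ be the colours around the disc, where $m_1,m_3$ are joined in $D$ and $m_2,m_4$ in $D'$. A colouring of $D$ has $m_1=m_3$. The value of $\delta_{hh'}$ is $0$ if $m_2\neq m_4$, and $\pm\{m_1\}$ if $m_2=m_4=|m_1\mp2|$. The symmetric statement holds for $D'$. So only the case $m_1=m_3$, $m_2=m_4$ matters. The factors $\{m_1\}$ and $\{m_2\}$ cancel against the bands, each of which lowers an Euler characteristic by one. If $m_1=m_2=1$, all the remaining signs are positive. Otherwise the two signs $\pm$ are opposite. In this case the surgery respects the orientation that has the larger colour on the left, so the numbers of curves differ by one.
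\end{proof}

Hence the sum of the weights is an invariant of skeins whenever it is finite, for instance on a surface with prescribed colours along its non-empty boundary. A fibre is $-A^{-3}$ times a small circle with one anticlockwise arrow, so it contributes $A^m+A^{-m}$ in a region of colour $m$.

Let $v_m$, $m\in\Z$, be symbols with $v_{-m}=-v_m$. Consider $f(x_h)a^{(n)}$ in an annulus, with the colour $m$ on the side $h$ and $m'$ on the other. Its state sum is the coefficient of $v_{m'}$ in
\begin{equation}\label{transfer}
(-1)^n\big(f(A^m)\,v_{m-2n}+f(A^{-m})\,v_{m+2n}\big).
\end{equation}
This is clear for $n=0,1$ and follows by induction from \eqref{merge}.

We need two variants for the case where $A$ is a root of unity and $q$ has order $N$.

\emph{Truncated sums.} Fix a parity, and let $m_0$ be the least positive integer of that parity with $\{m_0\}=0$, if there is one. Lemma~\ref{local} remains true if we allow only the colours $m<m_0$ of that parity. The resulting finite sum is an invariant.

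\emph{Abelian sums.} Let $v\in H_1(\Sigma;\Z)$ and let $x$ be a variable. A state of a flat diagram is an orientation of total class $v$, together with labels $j_F\in\Z/N$ on the regions that drop by $1$ from the left to the right of each curve. Give each region the factor $\Delta(q^{j_F}x)^{\chi(F)}$ and each curve the factor $-1$. For $h$ at $F$ give $x_h$ the value $q^{j_F}x$ if $h$ is a left side, and the inverse otherwise. Oriented surgery preserves $v$, so the proof of Lemma~\ref{local} shows that the sum $\Psi_v$ over all states is an invariant. Its values are rational functions of $x$. As in \eqref{transfer}, a curve of length $n$ contributes only through the classes $\pm n[a]$.

\subsection{The quotient by the torsion}

In this subsection $R=\Z[A^{\pm1}]$. We define an invariant $Y$ on each graded part of the skein module and compute its image.

\begin{lem}\label{oddY}
For each class other than $0$ and $\theta$, the sum $Y$ over the odd colourings is finite, and its image is $\cP_k^{\rm odd}$.
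\end{lem}
\begin{proof}
A diagram in this class is non-zero in $H_1(\Sigma;\Z_2)$, so it has no chessboard colouring. Hence every odd colouring has a curve between two colours $1$, and the sum is finite. The regions of a multicurve have negative Euler characteristics with sum $-k$, so $Y(B_\gamma\gamma)\subset\cP_k^{\rm odd}$. For a non-separating curve $a$, formula \eqref{transfer} gives
\begin{equation}\label{Ya}
Y\big((n,s)_T\big)=(-1)^{n+1}\{n\}^{-k}.
\end{equation}
Taking $n$ odd and choosing $a$ and $s$ according to the class gives the other inclusion.
\end{proof}

For the classes $0$ and $\theta$ we use even colours, and the sum must be regularized. Let $W$ be the $\Q(A)$-vector space with basis $1$, $\omega_i$ $(i\geq0)$, $\omega'_i$ $(i\geq1)$. Define a linear map $\sigma:\Q(A)[z,w^{-1}]\to W$ by
$$
\sigma(\tr x^s)=-1\quad(s\geq1),\qquad \sigma(w^{-i})=\omega_i,\qquad \sigma(zw^{-i})=\omega'_i .
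$$
Let $E\subset\Z$ be finite and non-empty, and let $f$ be a rational function whose poles lie among $0$, $\infty$ and $\pm q^n$, $n\in E$. Write $f=\sum_{n\in E}\phi_n(q^{-n}x)$ with $\phi_n\in\Q(A)[x^{\pm1},\Delta^{-1}]$, and set
$$
\Sum_E(f)=\sum_{n\in E}\Big(\sigma(\tr\phi_n)-\sum_{j\in E\setminus\{n\}}\phi_n(q^{j-n})\Big).
$$
This stands for $\sum_{j\notin E}f(q^j)$. It is well defined: whichever $\phi_n$ it is assigned to, a monomial $x^s$ contributes $-\sum_{j\in E}q^{js}$ if $s\neq0$, and $2\omega_0+1-|E|$ if $s=0$. It is linear in $f$ and invariant under translations and reflections of $\Z$, and $\Sum_E(f)=\Sum_{E\cup\{j\}}(f)+f(q^j)$ for $j\notin E$.

A \emph{height function} of a flat diagram $D$ is an integer function $\eta$ on the regions that changes by $\pm1$ across each curve. Let $E_\eta$ be the set of values of $-\eta$. For $j\notin E_\eta$ the function $2|j+\eta|$ is a colouring, whose weight is $f_\eta(q^j)$ for a rational function $f_\eta$. As $\eta$ runs over the height functions up to additive constants, each even colouring appears exactly twice. We define
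$$
Y(D)=\frac12\sum_\eta\Sum_{E_\eta}(f_\eta).
$$
The identities of Lemma~\ref{local} come in finitely many families indexed by $j$, and for large $|j|$ they are identities among the $f_\eta$. By the properties of $\Sum_E$, the map $Y$ is therefore an invariant of skeins. Formula \eqref{Ya} holds for it when $n\geq2$ is even.

\begin{lem}\label{evenY}
The images of $Y$ on the classes $0$ and $\theta$ are respectively
$$
\cP_k\cdot1\oplus R\omega_0\oplus R\omega_{g-1}\oplus\bigoplus_{i=1}^{g-2}(2\cP_{k-2i}+\cP_{k-2i-1})\,\omega_i,
\qquad
\cP_k\cdot1\oplus\bigoplus_{i=1}^{g-1}\cP_{k-2i}\,\omega'_i .
$$
\end{lem}
\begin{proof}
All functions of $x$ below are even for the class $0$ and odd for the class $\theta$. We first show that the image is spanned by $\cP_k\cdot1$, by $\sigma(w^{1-g}R[z])$, and by the elements $\Sum_E(f)$ with
\begin{equation}\label{f}
f=x^s\prod_{i=1}^k\Delta(q^{n_i}x)^{-1},\qquad n_1\leq\dots\leq n_k .
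\end{equation}
The polynomials in the fibre give $\sigma(w^{1-g}R[z])$, and \eqref{Ya} gives $\cP_k\cdot1$. Consider a non-empty diagram made of essential curves and fibres. The terms of $\eta$ and $-\eta$ are equal, which cancels the factor $\frac12$, and each $f_\eta$ is an $R$-combination of functions \eqref{f}.

It remains to realize a given $f$; the choice of $E$ is irrelevant modulo $\cP_k\cdot 1$. We use induction on $n_k-n_1$. If this is $0$, then $\Sum_E(f)\in\sigma(w^{1-g}R[z])+\cP_k\cdot1$. Otherwise cut $\Sigma$ into a row of $k$ pieces of Euler characteristic $-1$, where the cuts are alternately a separating curve and a pair of curves. Take $n_{i+1}-n_i$ parallel copies of the $i$-th cut, and put $s$ arrows on one curve. The monotone height function gives a unit times $f$. Apart from its negative, every other height function has a smaller range on the pieces. This completes the induction.

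Expand \eqref{f} in partial fractions with respect to $x^2$. The Laurent polynomial part has coefficients in $R$, and the terms with a pole of order $l$ have coefficients in $\cP_{k-l}$. So the coefficient of $1$ in $\Sum_E(f)$ lies in $\cP_k$. The coefficient of $\omega_0$ is the sum of the constant terms of $f$ at $0$ and at $\infty$, so it lies in $R$. Since $Y(w^{g-1})=\omega_0$, we may now ignore these two coordinates. In the others, $\Sum_E(f)$ lies in
$$
\sum_{l=2}^k\cP_{k-l}\cdot\sigma\big(\tr(\Delta^{-l}\Z[x^{\pm1}])\big).
$$

We show by induction on $l$ that each of these summands lies in the image. For $\phi\in\Delta^{-l}\Z[x^{\pm1}]$ and $n\geq1$ consider
$$
\phi\prod_{i=1}^{k-l}(q^{2in}x^2-1)^{-1}=\sum_{j\geq0}c_j(x^2-1)^j\phi,\qquad c_j\in\cP_{k-l+j},
$$
expanded at $x^2=1$. This is an $R$-combination of functions \eqref{f}. Its other poles outside $0,\infty$ are simple, and simple poles affect only the coordinates $1$ and $\omega_0$. The terms with $j>0$ are covered by induction. So $c_0\,\sigma(\tr\phi)$ is in the image, and $Rc_0$ contains $\{n\}^{l-k}$.

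Finally, $\tr(\Delta^{-2i-1}\Z[x^{\pm1}])=w^{-i}\Z[z]$, while $\tr(\Delta^{-2i}\Z[x^{\pm1}])$ is $w^{-i}$ times the ideal $(2,z)$ of $\Z[z]$. This gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The images in Lemmas~\ref{oddY} and~\ref{evenY} have total rank $r$. By Theorem~\ref{DW} the direct sum of the maps $Y$ is injective over $\Q(A)$, so its kernel is the torsion.
\end{proof}

\subsection{Pairs of pants and handles}

From now on the ground ring is $\Lambda$ or a localization of it. Let $P$ be a pair of pants with boundary curves $a,b,c$. Write $[l,m,n]$ for the multicurve in $P$ parallel to them with these lengths, where $0$ means that the curve is absent. Let $x_a,x_b,x_c$ be the variables of the inner sides.

\begin{lem}\label{remove}
Let $f$ lie in the ideal generated by $w$ and those of $\Delta_a,\Delta_b,\Delta_c$ that are defined. Then $f\,[l,m,n]$ is a combination of skeins $f'\,[0,m',n']$.
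\end{lem}
\begin{proof}
We use induction on $(l,m+n)$. For $l\geq1$ the ideal is generated by $\delta_{aa}$ and, when they are defined, $\delta_{ab}$ and $\delta_{ac}$. By \eqref{merge} we can split off an innermost curve of length $1$ from each curve involved, up to shorter terms. Then we apply \eqref{surg}, which removes the innermost copy of $a$, and merge parallel curves again by \eqref{merge}. All coefficients stay in the ideal, since it is preserved by $x\mapsto x^{-1}$ and by $\tr$ in each variable.
\end{proof}

\begin{lem}\label{slide}
For $m>n\geq1$ and every Laurent polynomial $f$,
\begin{align}
f(x_a)\,\delta_{ab}\,[n,m,0]&=(-1)^nf(q^nx_b)\,(x_b-x_c)\,[0,m-n,n],\label{s1}\\
f(x_a)\,\delta_{ab}\,[n,n,0]&=(-1)^{n+1}f(q^nx_c^{-1})\,\Delta_c\,[0,0,n].\label{s2}
\end{align}
\end{lem}
\begin{proof}
By Lemma~\ref{remove} all members are combinations of skeins $f'[0,m',n']$. Such a combination is determined by its state sums with large boundary colours. Indeed, by \eqref{transfer} the differences of the colours determine $(m',n')$, and the sums give the values of $f'$ at all points $(x^{\pm1},x^{\pm1})$ with $x=A^j$ and $j$ large.

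Let $x=A^j$, where $j$ is the colour at $c$. For both members of \eqref{s1}, the state sum vanishes unless the colours at $a,b$ are $j\mp2n$, $j\mp2m$, and then it equals $\pm(-1)^{n+m}f(x^{\pm1})$. The same holds for \eqref{s2} with $m=n$.
\end{proof}

\begin{lem}\label{handle}
Let $H\subset\Sigma$ be a two-holed torus, and insert $w$ over a point of $H$. Then any skein in a collar of one boundary curve of $H$ can be moved across $H$ to a collar of the other.
\end{lem}
\begin{proof}
It suffices to move one curve $a$ with arrows. Cut $H$ into two pairs of pants along curves $b,c$, with one boundary curve of $H$ in each. Let $\delta,\delta'$ be the elements $\delta_{bc}$ of these two pairs of pants. We have $w=\Delta_h^2$, where $h$ is the side of $a$ facing $H$. Use one factor $\Delta_h$ to apply \eqref{surg}, and place the two arrows of the other factor on $b$ and on $c$ respectively. This gives $\delta\delta'\,(b\cup c)$, with the arrows of $a$ on $b$. The other boundary curve gives the same result.
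\end{proof}

The next lemma adapts the abelianization argument of \cite{Car}.

\begin{lem}\label{abel}
Let $a$ be non-separating, and let $u,u'\in\Z^2$ be non-zero and congruent modulo $2$. Then $w^{g-1}\big((u)_T-(u')_T\big)$ is killed by a product of distinct cyclotomic polynomials.
\end{lem}
\begin{proof}
The complement of $a$ is a row of $g-1$ two-holed tori. By Lemma~\ref{handle}, inserting $w^{g-1}$ kills all commutators of the skein algebra of $a\times S^1$. By \eqref{FG}, the commutator of $(\frac{u+u'}2)_T$ and $(\frac{u-u'}2)_T$ is $\pm\{\det(u,u')/2\}\big((u)_T-(u')_T\big)$. If $u$ and $u'$ are parallel, pass through a third vector and take a least common multiple.
\end{proof}

\subsection{Resonant multicurves}

Fix $d\geq1$. Let $\cO$ be the localization of $\Lambda$ at the prime $\Phi_d$, and put $S=KM(\Sigma\times S^1;\cO,A)$. Let $N$ and $\nu$ be the orders of $q$ and $q^2$ in the residue field. If $4\nmid d$ then $N=\nu$ is odd, and if $4\mid d$ then $N=2\nu$. We use the uniformizer $\hbar=(q^N-1)/N$. For $n\neq0$, the element $q^n-1$ is a unit times $\hbar$ if $N\mid n$, and a unit otherwise.

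\begin{defn}
A multicurve is \emph{resonant} if every closed walk in its graph has length divisible by $N$. In particular all its lengths are multiples of $\nu$.
\end{defn}

\begin{prop}\label{nonres}
The module $\hbar S$ is spanned by the $\hbar B_\gamma\gamma$, where $\gamma$ is resonant or, when $N$ is even, a non-separating curve of length $1$.
\end{prop}
\begin{proof}
Let $\gamma$ be non-resonant. The elements $w_F=z_F^2-4$ generate the unit ideal of $B_\gamma$. Indeed, in a residue field where they all vanish, $x_h$ is a sign $\epsilon_F$ depending only on the vertex. So $q^{n_a}=\epsilon_F\epsilon_{F'}$ for each edge, and $q^n=1$ for the length $n$ of every closed walk. This is impossible, since one such $q^n-1$ is a unit.

Suppose that $\gamma$ has at least two vertices. It suffices to consider the skeins in $w_F^kB_\gamma\gamma$. Cut $F$ into pairs of pants $P_1,P_2,\ldots$ so that each $P_i$ shares a boundary curve $a_i$ with another vertex or with an earlier $P_j$. Put a factor $w$ in each $P_i$. Apply Lemma~\ref{remove} in $P_1,P_2,\ldots$ in turn, to remove all curves parallel to $a_1,a_2,\ldots$ The resulting multicurves have fewer vertices.

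So assume that $\gamma$ has one vertex. Then $w$ is a unit, and $B_\gamma$ is a product of rings in which every $x_h$ equals $x$ or $x^{-1}$ for a single $x$. A curve of length $n$ imposes $q^n=1$ or $x^2=q^{\pm n}$. Hence a factor is killed by $\hbar$ unless all lengths are equal and all $x_h$ are equal. In that factor every $\delta_{hh'}$ is a unit, and \eqref{s2} lowers the number of curves if there are at least two.

We are left with one non-separating curve of length $n$, with $w$ a unit. By Lemma~\ref{abel}, after multiplication by $\hbar$ we may replace $n$ by any positive integer of the same parity. We take $2N$ if $n$ is even, $N$ if $n$ and $N$ are odd, and $1$ otherwise.
\end{proof}

For a resonant $\gamma$, the elements $z_F$ agree up to sign modulo $\hbar$; write $z$ for any of them. Define an ideal and an $\cO$-submodule of $B_\gamma$ by
$$
I_\gamma=(\hbar,\,w,\,\Delta_h)_h,\qquad C_\gamma=\hbar B_\gamma+\sum_h(\cO+\cO z)\Delta_h\ \subset I_\gamma .
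$$
Let $\gamma\neq\varnothing$. Then $B_\gamma/I_\gamma$ is a product of two copies of the residue field, spanned by $1$ and $z$. They correspond to the two \emph{shadings} of $\gamma$: the choices of signs $\epsilon_F$ with $\epsilon_F\epsilon_{F'}\equiv q^{n_a}$ for each edge. At a shading write $x_h=\epsilon_F(1+j_h)$. The relations $x_h+x_h^{-1}=x_{h'}+x_{h'}^{-1}$ have no linear term. So the corresponding half of $I_\gamma/I_\gamma^2$ is spanned by $\hbar$ and the $j_h$, with the only relations
\begin{equation}\label{lin}
j_h+j_{\bar h}=n_a\hbar .
\end{equation}
The space $C_\gamma/\hbar I_\gamma$ is spanned by $\hbar$, one $\Delta_h$ for each edge, and their products with $z$. Therefore
\begin{equation}\label{CI}
C_\gamma/\hbar I_\gamma\cong I_\gamma/I_\gamma^2 .
\end{equation}
It follows that if some linear combinations $\delta_\alpha$ of the $\Delta_h$ generate the ideal $I_\gamma$, then
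\begin{equation}\label{span}
C_\gamma=\sum_\alpha(\cO+\cO z+\hbar B_\gamma)\,\delta_\alpha,\qquad \hbar I_\gamma=\sum_\alpha\hbar B_\gamma\,\delta_\alpha .
\end{equation}

\subsection{Folding}

We say that a resonant $\gamma$ \emph{reduces} to a family of resonant multicurves $\gamma'$ if $C_\gamma\gamma\subset\sum C_{\gamma'}\gamma'$ and $\hbar I_\gamma\gamma\subset\sum\hbar I_{\gamma'}\gamma'$. Lemma~\ref{slide} gives two moves at a vertex $F$.

A \emph{fold} applies to multiples of $\delta_{bc}$, where $b,c$ are half-edges at $F$ of distinct edges and $n_b\leq n_c$. In the graph, the end of $c$ slides along $b$, and its length drops by $n_b$. A pair of pants passes from $F$ to the other end of $b$.

A \emph{split} applies to multiples of $\Delta_b$ when $F$ has positive genus. It is \eqref{s2} read backwards, in a pair of pants with connected complement in $F$. The edge $b$ is doubled, and again a pair of pants passes from $F$ to the other end of $b$.

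After a move $F$ may be an annulus. We then merge its two edges by \eqref{merge}, which gives the sum or the difference of their lengths. Edges of length $0$ are contracted, or deleted if they are loops.

These operations preserve resonance. On coefficients they use only $\tr$ and substitutions $x\mapsto q^nx^{\pm1}$ with $q^n\equiv\pm1$ modulo $\hbar$. Hence they take the summands in \eqref{span} into the modules $C_{\gamma'}$ and $\hbar I_{\gamma'}$ respectively. So \emph{if the elements $\delta$ of some moves generate $I_\gamma$, then $\gamma$ reduces to the results of those moves.}

Choose a spanning tree $\cT$ of the graph. An edge is \emph{tight} if it has the same ends and the same length as an edge of $\cT$, and \emph{loose} otherwise. Let $t$ be the length of $\cT$, and $\lambda$ the total length of the loose edges. Let $\mu$ be the product of the numbers $-\chi(F)$ over the leaves $F$ of $\cT$ that carry no loop. We make one exception. A graph with two vertices and no loose edge is a \emph{bundle}; we regard its $\mu$ as larger than every integer, and increasing with the number of edges. The \emph{complexity} is the lexicographic minimum of $(t,\lambda,\mu)$ over all $\cT$.

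A \emph{bounding pair} consists of two disjoint, non-parallel, non-separating curves whose union separates $\Sigma$.

\begin{prop}\label{reduce}
Every resonant multicurve reduces to multicurves of four types: $\varnothing$, a separating curve $s^{(\nu)}$, a non-separating curve $a^{(n)}$, and a bounding pair $a^{(m)}a'^{(m)}$ with $m\leq t$. Moreover:
\begin{enumerate}
\item for a single separating curve only $m<t$ occurs;
\item if $t=0$, then $n$ is at most the largest length of the multicurve;
\item if $t=\nu$, then $n\leq\max(\lambda+\nu,2\nu)$.
\end{enumerate}
\end{prop}
\begin{proof}
We show that every other multicurve reduces to smaller complexity. Contracting an edge with distinct ends lowers $t$. Removing an annulus lowers $t$ if it is a leaf of $\cT$, and otherwise does not raise $(t,\lambda)$.

Call a fold \emph{good} unless $b,c$ are tight edges with the same ends. A good fold lowers $(t,\lambda)$. Indeed, if $c$ is loose, the tree survives and $\lambda$ drops. If $c$ is tight, we may assume that $c\in\cT$. If $n_b<n_c$, the two components of $\cT\setminus c$ are joined by $b$ or by the new edge $c$, and both are shorter than $c$ was. If $n_b=n_c$, two distinct vertices are identified.

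Let $J$ be the ideal generated by the $\delta_{bc}$ of the good folds. Modulo $J$ we have $x_bx_c=1$ for each such pair.

\emph{One vertex, at least two loops.} Modulo $J$, both variables of one loop equal some $x$, and all the others equal $x^{-1}$. For two loops of lengths $n,n'$ we get $q^n=x^2=q^{-n'}$. So $\hbar\in J$, then $x^2=1$, and $J=I_\gamma$.

\emph{At least two vertices, not a bundle.} Let $F$ be a leaf of $\cT$ without loops, and $b$ its half-edge in $\cT$. There are three possibilities.
\begin{itemize}
\item If $F$ has positive genus, we can split $b$.
\item If $F$ has a second tight half-edge $b'$, we can fold $b,b'$. At one of their ends there is a half-edge that makes a good fold with both. So $x_b\equiv x_{b'}$ and $\delta_{bb'}\equiv\Delta_b$ modulo $J$.
\item Otherwise $F$ has two loose half-edges $c,c'$, and $\Delta_b=\delta_{bc}+\delta_{bc'}-\delta_{cc'}\in J$.
\end{itemize}
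In the first two cases, either $F$ disappears and $t$ drops, or $(t,\lambda)$ is unchanged and a pair of pants passes to the neighbour of $F$. This lowers $\mu$, unless the neighbour is also a leaf without loops. In that exceptional case there are just two vertices, and we use only one with the smaller $-\chi$, so that $\mu$ drops again.

Let $J'$ be generated by $J$ and these $\Delta_b$. We check that $J'=I_\gamma$ by computing modulo $J'$. Take a path of length $L$ in $\cT$ between two leaves, with end half-edges $b,b'$. The good folds along it give $x_bx_{b'}=q^L$. At a leaf without loops $x_b^2=1$, and at a leaf with a loop of length $n$ we have $x_b^2=q^{-n}$. So a positive power of $q$ equals $1$, and $\hbar\in J'$. In the exceptional case there is a loose edge $c$ with the same ends as $b$, and the folds at both ends give $q^{n_b+n_c}=1$, with the same conclusion. By resonance, $\Delta_b\in J'$ at some leaf. This property passes from $h$ to $\bar h$, and from $h$ to $h'$ when they make a good fold. It therefore reaches all half-edges: good folds connect all half-edges at a vertex, except at a leaf with only tight edges, and those edges are reached from their other end.

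\emph{A bundle with at least three edges.} The folds at the two vertices generate all $\Delta_h$, hence also $\hbar$. Each of them lowers $t$ or the number of edges.

\emph{A separating curve $s^{(t)}$ with $t>\nu$.} Here $I_\gamma=(\Delta_h,\Delta_{\bar h})$. For a multiple of $\Delta_h$, replace $s^{(t)}$ by $s^{(\nu)}\cdot s^{(t-\nu)}$, up to a shorter term, and split the first factor. The result has a smaller $t$, or it has three vertices, the same $t$, and $\lambda=0$.

This proves the reduction. Statement (1) follows from the last case, because moves from a graph with at least three vertices and $\lambda=0$ lead to graphs of the same kind until $t$ drops. Statement (2) holds because folds at a single vertex raise no length. For (3), note that $\lambda$ does not grow while there are two vertices. When one of them disappears, a length can grow only by merging with a tree edge, which has length $\nu$.
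\end{proof}

Put $N_0=N$ if $N$ is odd, and $N_0=1$ if $N$ is even. Let $U\subset S$ be spanned by
$$
\hbar\,\cO[z],\qquad C_\gamma\gamma\ \text{ for }\gamma=s^{(\nu)},\qquad \hbar B_\gamma\gamma\ \text{ for }\gamma=a^{(N_0)},
$$
where $s$ runs over the separating curves and $a$ over the non-separating ones. Let $Z$ be the image in $S/U$ of the sum of all $C_\gamma\gamma$ with $\gamma$ resonant. We will show that $\hbar S\subset U$, and that $U$ has $r$ generators.

\begin{lem}\label{loop}
Let $\gamma=a^{(n)}$ be a resonant non-separating curve. If $n\leq2\nu$, then $\hbar B_\gamma\gamma\subset U$. If $n>2\nu$, then modulo $U$ it lies in the sum of the $C_{\gamma'}\gamma'$, where $\gamma'$ is a shorter non-separating curve or a bounding pair of length $\nu$. Moreover $\hbar I_\gamma\gamma\subset U$ for every resonant $\gamma$.
\end{lem}
\begin{proof}
For $a^{(n)}$ the relations of $B_\gamma$ give $\hbar(x_h-x_{\bar h})=0$, and $\delta_{h\bar h}$ is a unit times $\hbar$. So $\hbar B_\gamma=(\cO+\cO z)\delta_{h\bar h}$ and $\hbar I_\gamma=\hbar B_\gamma\delta_{h\bar h}$. If $n<2\nu$, then $n=N_0$. If $n\geq2\nu$, replace $a^{(n)}$ by $a^{(\nu)}\cdot a^{(n-\nu)}$, up to a shorter term, and apply Lemma~\ref{slide} to the two outer sides. We get a curve $s^{(\nu)}$ bounding a one-holed torus, together with $a^{(n-2\nu)}$ if $n>2\nu$. Now apply Proposition~\ref{reduce}(3). This proves the first two claims, and by induction on $n$ the last claim for $a^{(n)}$.

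For a bounding pair of length $m$, with half-edges $h,h'$ at one vertex, we have $I_\gamma=(\delta_{hh'},\delta_{\bar h\bar h'},x_h-x_{h'})$. The relations at the two vertices give $\hbar(x_h-x_{h'})=0$, and the two folds lead to separating curves of length $m$. So the last claim follows in general from Proposition~\ref{reduce}, by induction on $m$.
\end{proof}

\subsection{The action of the mapping class group}

The mapping class group of $\Sigma$ acts on $S$ and preserves $U$. For its generators and relations we refer to \cite{FM}. We also use a theorem of Putman \cite{Put}: for $g\geq3$, two homologous oriented non-separating curves are joined by a sequence of curves in the same class, each disjoint from the next. By inserting more curves, we may assume that consecutive ones cobound a two-holed torus.

\begin{lem}\label{fixed}
\begin{enumerate}
\item A skein $f\Delta_h\,a^{(n)}$ is fixed by the Dehn twist along any curve that misses $a$ or meets it in two points of opposite signs. If $a$ separates, it is fixed by every mapping class.
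\item If $\gamma$ is a resonant bundle with three edges, each skein in $\hbar B_\gamma\gamma$ is fixed by every mapping class.
\item For a non-separating $a$, the skein $\hbar\,(N_0,s)_T$ depends only on its $\Z_2$-homology class.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\beta$ meet $a$ essentially in two such points. The arc of $\beta$ on the side $h$ determines a pair of pants with boundary $a,b,c$. By \eqref{s2} the skein is carried by $b\cup c$, which misses $\beta$. For the second claim, Lickorish's generators can be chosen to meet a given separating curve in at most two points.

(2) For any two edges $b,c$, the two folds of $b$ with $c$ generate an ideal containing $\hbar$. As in (1), the skein is thus fixed by the twist along any curve that meets $b$ and $c$ once each and misses the third curve. Draw $\Sigma$ as a row of $g$ holes. Up to a homeomorphism, $\gamma$ consists of the upper meridian of one hole, the curve linking it to the next hole, and the lower meridian of that hole. Each of Lickorish's curves misses $\gamma$ or is of the above kind.

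(3) The skein depends only on the parity of $s$, because $\hbar(x_h-x_{\bar h})=0$. Let $G$ be its stabilizer; it contains the stabilizer of $a$. We claim that $G$ contains the square $\tau_\beta^2$ of the twist along any curve $\beta$ meeting $a$ once. For a curve of length $1$ with any arrows, \eqref{surg} in a neighbourhood of $a\cup\beta$ says that $\{1\}a$ is fixed by $\tau_\beta^2$. This settles the case $N_0=1$. If $N_0=2m+1>1$, then $\{1\}$ is a unit. Apply \eqref{merge} and \eqref{s1} to $a^{(m)}\cdot a^{(m+1)}$, as in Lemma~\ref{loop}. This expresses our skein by skeins carried by $a^{(1)}$ and the boundary of that neighbourhood, and the claim follows.

Take a chain of curves $a=c_0,c_1,\dots,c_4$ in a subsurface of genus $2$ with at most one boundary curve. Then $G$ contains $\tau_{c_0},\tau_{c_1}^2,\tau_{c_2},\tau_{c_3},\tau_{c_4}$. The corresponding braids generate the preimage of $S_2\times S_4$ in the braid group $B_6$, which has index $15$. For $g=2$ the group $B_6$ maps onto the mapping class group, so $G$ is the whole stabilizer of $[a]\in H_1(\Sigma;\Z_2)$.

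Let $g\geq3$. The same count in $Sp_4(\Z)$, together with the stabilizer of $a$, shows that $G$ is transitive on the primitive classes congruent to $[a]$ modulo $2$. Also $G$ contains $(\tau_{c_1}\tau_{c_2}\tau_{c_3})^4=\tau_b\tau_{b'}$, where $b$ and $b'$ meet $a$ once each. Hence it contains $\tau_b\tau_{b'}^{-1}$, which sends $a$ to a curve cobounding a two-holed torus with $a$. We conclude by Putman's theorem.
\end{proof}

We now compute in $Z$. By \eqref{CI} and Lemma~\ref{loop}, a shaded multicurve together with a linear form in $\hbar$ and the $j_h$ defines an element of $Z$. We normalize it by the sign $(-1)^{\sum n_a}\prod_F\epsilon_F^{\chi(F)}$. Then \eqref{s2} reads
$$
(j_a+j_b)\,[n,n,0]=-2j_c\,[0,0,n],
$$
where the shadings agree outside the pair of pants. For an oriented curve $a$ of length $n$ with left side $h$, put $\kappa_a=j_h-n\hbar/2$. By \eqref{lin} it changes sign with the orientation.

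Let $a,a'$ be coherently oriented and cobound a two-holed torus lying on the right of $a$. We call $a'$ a \emph{successor} of $a$. Cut the two-holed torus along $b,c$ as in Lemma~\ref{handle}, and give all four curves the length $n$. The two pairs of pants give
$$
(\kappa_b+\kappa_c+n\hbar)\,bc=(2\kappa_a-n\hbar)\,a,\qquad (\kappa_b+\kappa_c-n\hbar)\,bc=(2\kappa_{a'}+n\hbar)\,a'.
$$
Subtracting, we obtain
\begin{equation}\label{H}
\kappa_a\,a-\kappa_{a'}\,a'=n\hbar\,\big(bc+\tfrac12a+\tfrac12a'\big).
\end{equation}
This holds also in the presence of other curves outside the two-holed torus.

For a non-separating $a$ and $N\mid n$, write $y^\epsilon_n(a)=\kappa_a\,a^{(n)}$ with the shading $\epsilon=\pm$. The statement $\hbar a^{(n)}=0$ will refer to all non-separating $a$ and both shadings.

\begin{lem}\label{homol}
If $g\geq3$ and $\hbar a^{(n)}=0$ in $Z$, then $y^\epsilon_n(a)$ depends only on $[a]\in H_1(\Sigma;\Z)$.
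\end{lem}
\begin{proof}
Write $y=y_n^\epsilon$ and put $e(a)=y(a)-y(a')$ for a successor $a'$. This does not depend on $a'$. Indeed, the pure mapping class group of $\Sigma\setminus a$ is transitive on successors and is generated by twists along curves meeting $a'$ at most twice, so Lemma~\ref{fixed}(1) applies. By \eqref{H}, $e(a)=n\hbar\,bc$ whenever $a$ cobounds a pair of pants on its right with two curves $b,c$ whose union does not separate.

Take three disjoint curves $b_1,b_2,b_3$ whose union does not separate. Join a point to their six sides by disjoint arcs, in the cyclic order $b_1^+,b_2^+,b_3^+,b_1^-,b_2^-,b_3^-$. For $i=0,\dots,3$ let $a_i$ be the curve that encloses, on its right, the three consecutive sides starting from the $(i+1)$-th. Both $a_i$ and $a_{i+1}$ cobound a pair of pants with $b_{i+1}$ and the curve enclosing their two common sides. Hence $e(a_0)=e(a_3)$.

The curves $a_0$ and $a_3$ cobound a surface of genus $2$. It contains a successor $a'$ of $a_0$ whose own successor is $a_3$ reversed. Since $y$ changes sign with the orientation, $e(a_3)=e(a')$. So $e(a)=e(a')$ for one curve and one successor, hence for all of them by the action of the mapping class group. Taking $g-1$ suitable successors brings us back to $a$. Therefore $(g-1)e(a)=0$, so $e(a)=0$, and Putman's theorem applies.
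\end{proof}

\begin{lem}\label{pair}
Suppose that $\hbar a^{(2m)}=0$ in $Z$, and that $C_\gamma\gamma$ vanishes in $Z$ for every separating curve $\gamma=s^{(m)}$. Then for a bounding pair $\gamma$ of length $m$, the image of $C_\gamma\gamma$ lies in the span of the $y^\epsilon_{2m}$. The hypotheses hold for $m=\nu$.
\end{lem}
\begin{proof}
Bounding pairs exist only for $g\geq3$. Orient the pair $a',a_0$ coherently. Its two folds show that $\hbar\,a'a_0=0$ and $\kappa_{a'}\,a'a_0=\kappa_{a_0}\,a'a_0$. We prove that $\kappa_{a'}\,a'a_0=y_{2m}^\epsilon(a_0)$, where $\epsilon$ is the sign on the right of $a'$, by induction on the genus on the left of $a'$. For genus $0$ the curves are parallel, and this follows from \eqref{merge}.

Otherwise $a'$ is a successor of a curve $a$ in that side. By \eqref{H} and induction,
$$
y^\epsilon_{2m}(a_0)-\kappa_{a'}\,a'a_0=m\hbar\,bca_0 .
$$
Take a mapping class that exchanges $a'$ and $a_0$ and preserves both sides. It reverses their homology class. So it changes the sign of the left member, by Lemma~\ref{homol} and the equality $\kappa_{a'}\,a'a_0=\kappa_{a_0}\,a'a_0$. It fixes the right member by Lemma~\ref{fixed}(2). Hence both members vanish. The last claim follows from Lemma~\ref{loop} and the definition of $U$.
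\end{proof}

\begin{lem}\label{shade}
If $N$ is even, then $y_n^+(a)=y_n^-(a)$.
\end{lem}
\begin{proof}
The difference $y_n^+-y_n^-$ is a multiple of $(x_h-x_{\bar h})a^{(n)}$ and has class $\theta$, while the sum has class $0$. We use induction on $n$. Keep a copy $a_0$ of $a$ of length $n-\nu$. Move a parallel curve of length $\nu$ from its right to its left, through $g-1$ successors, and add up the relations \eqref{H}. Since $q^\nu\equiv-1$, the shading of the complement of $a$ changes. By \eqref{merge}, up to shorter non-separating curves, $y_n^+(a)-y_n^-(a)$ is a combination of $\hbar a^{(n)}$ and of terms $\hbar\gamma$. Here $\gamma$ has two vertices, joined by $a_0$ and by one or two edges of length $\nu$.

Let $n=2\nu$. The only terms that may be non-zero come from bundles with three edges. By Lemma~\ref{fixed}(2) the difference is fixed by every mapping class. It changes sign when $a$ is reversed, so it is zero.

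Let $n>2\nu$. By \eqref{lin}, $n\hbar\gamma$ is the sum of the two folds of $a_0$ with an edge of length $\nu$. Their results have $t=\nu$ and $\lambda=n-2\nu$, or one vertex and lengths less than $n$. By Proposition~\ref{reduce} and Lemmas~\ref{loop} and~\ref{pair}, the difference lies in the span of the $y^\epsilon_{n'}$ with $n'<n$. The part of class $\theta$ of this span is zero by induction.
\end{proof}

\begin{prop}\label{inU}
We have $\hbar S\subset U$.
\end{prop}
\begin{proof}
By Proposition~\ref{nonres} and Lemma~\ref{loop}, it suffices to show that $\hbar\gamma$ and $\hbar z\gamma$ vanish in $Z$ for every resonant $\gamma$.

Let $g=2$. There are no bounding pairs, so $Z$ is spanned by the $y_n^\epsilon(a)$. The hyperelliptic involution preserves every multicurve and reverses every non-separating curve. So it acts on $Z$ as $-1$. It fixes $\hbar\gamma$, and also $\hbar z\gamma$ if $N$ is odd; hence these vanish. If $N$ is even, $\hbar z\gamma$ has class $\theta$ and vanishes by Lemma~\ref{shade}.

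Let $g\geq3$. The abelian sums $\Psi_v$ with $v\neq0$ vanish on $\hbar S$ and on $U$. So it suffices to show that together they are injective on $Z$. On $f(z)(x_h-x_{\bar h})a^{(n)}$ they vanish unless $v=\pm n[a]$, and then the value is
$$
\pm\sum_{j\in\Z/N}\big(f\,\Delta^{1-k}\big)(q^jx).
$$
The pole at $x=1$ shows that this is non-zero for $f=z$, and also for $f=1$ if $N$ is odd. These two functions have opposite parities.

We claim that $\hbar a^{(n)}=0$, and that the $\Psi_v$ are injective on the span of the $y_{n'}^\epsilon$ with $n'\leq n$. Use induction on $n$. By Lemmas~\ref{loop} and~\ref{pair}, $\hbar a^{(n)}$ lies in the span of the $y^\epsilon_{n'}$ with $n'<n$. It is killed by all $\Psi_v$, so it is zero. Injectivity then follows from Lemmas~\ref{homol} and~\ref{shade} and the computation above.

Finally we show, by induction on $m$, that the bounding pairs of length $m$ add nothing to the span of the $y_n^\epsilon$. For $\gamma=s^{(m)}$, the image of $C_\gamma\gamma$ lies in that span by Proposition~\ref{reduce}(1) and induction. It is killed by all $\Psi_v$ with $v\neq0$, so it is zero. Hence Lemma~\ref{pair} applies.
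\end{proof}

\subsection{Generators}

\begin{theo}\label{gen}
The $\cO$-module $U$ is generated by $r$ elements, and $\hbar S$ is free. If $N$ is even, then $zw^i\in\hbar S$ for all $i\geq1$.
\end{theo}
\begin{proof}
Let $s_0,\dots,s_g$ be disjoint curves such that the left side of $s_i$ has genus $i$. Thus $s_0$ and $s_g$ bound discs. Put $L_i(f)=f(x)\,s_i^{(\nu)}$, where $x$ is the variable of the left side, and put $w'=\Delta(q^{-\nu}x)^2$. Lemma~\ref{handle} gives
\begin{equation}\label{L}
L_i(w'f)=L_{i+1}(wf).
\end{equation}
The skeins $L_0(f)$ and $L_g(f)$ are polynomials in $z$, and \eqref{transfer} determines them:
$$
L_0(f)=(-1)^\nu\tr\frac{f(q^\nu x)\Delta(q^\nu x)}{\Delta(x)},\qquad L_g(f)=(-1)^\nu\tr\frac{f(x)\Delta(q^{-\nu}x)}{\Delta(x)} .
$$

\emph{The module $U$ is finitely generated.} By Lemma~\ref{fixed}(3) the non-separating curves contribute $2^{2g+1}-2$ generators. The image of $\hbar\,\cO[z]$ is finitely generated by Lemma~\ref{abel}, applied to the vectors $(0,s)$. By Lemma~\ref{fixed}(1) we need only the separating curves $s_1,\dots,s_{g-1}$. By \eqref{L}, $L_i(w^if)$ is a polynomial in $z$, and $\cO[x^{\pm1}]/(w^i)$ is finite over $\cO$.

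By Nakayama's lemma it remains to count generators modulo $\hbar U$. This submodule contains $\hbar^2S$ by Proposition~\ref{inU}.

\emph{Separating curves.} For $\gamma=s_i^{(\nu)}$ we have $I_\gamma=C_\gamma+wB_\gamma$. Since $w'\equiv w$ modulo $\hbar$, \eqref{L} gives $L_i(wf)\equiv L_g(wf)$ modulo $\hbar S$. Hence $\hbar I_\gamma\gamma\subset\hbar U+\hbar\,\cO[z]$. By \eqref{span} we are left with $\Delta_h\gamma$ and $z\Delta_h\gamma$, where $z$ lies on the side $h$. By Lemma~\ref{fixed}(1) these depend only on the genus of that side. This gives $2g-2$ generators.

\emph{Polynomials in the fibre.} Adding up the relations \eqref{L}, we get
$$
(-1)^\nu\,w\,\tr\frac{f(q^\nu x)\Delta(q^\nu x)-f(x)\Delta(q^{-\nu}x)}{\Delta(x)}=\sum_{i=1}^{g-1}L_i\big((w-w')f\big).
$$
Modulo $\hbar^2$ we have $q^\nu\equiv\epsilon(1+\nu\hbar)$ and $w-w'\equiv2\nu\hbar z\Delta$, where $\epsilon=-1$ if $N$ is even and $\epsilon=1$ otherwise. If $N$ is even and $f$ is odd, we obtain $w\tr f\in\hbar S$. This is the last claim of the theorem.

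Now suppose that $f(\epsilon x)=f(x)$ and $f\in\Delta\,\Q[z]$, so that $z\Delta f$ is a polynomial in $z$ divisible by $w$. Comparing the terms of order one in $\hbar$ gives
$$
\hbar\,\Big(w\,x\frac{df}{dx}-(2g-4)\,z\Delta f\Big)\in\hbar^2S .
$$
For $i\geq1$ take $f=z\Delta w^{i-1}$ and, if $N$ is odd, $f=\Delta w^{i-1}$. We find that $\hbar^2S$ contains
$$
\hbar\big((2i+4-2g)\,w^{i+1}+4(2i+3-2g)\,w^i\big)\qquad\text{and}\qquad (2i+3-2g)\,\hbar\,zw^i .
$$
So $\hbar zw^i\in\hbar^2S$ for all $i\geq1$ and all $N$. The first relation gives $\hbar w^i\in\hbar^2S$ for $i=g-2,\dots,1$ in turn. For $i\geq g-1$ it expresses $\hbar w^{i+1}$ by $\hbar w^i$. We are left with the three generators $\hbar\varnothing$, $\hbar z$ and $\hbar w^{g-1}$.

The total is $(2^{2g+1}-2)+(2g-2)+3=r$. Since $U$ contains $\hbar S$, it has rank $r$. So $U$ is free, and so is its submodule $\hbar S$.
\end{proof}

\subsection{Linear independence}

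Put $V=KM(\Sigma\times S^1;\Lambda,A)$. Consider the following $r$ skeins $p$, each with an exponent $e$ and a model module. In the last line we take one non-separating curve $a$, with $0$ or $1$ arrows, for each class other than $0$ and $\theta$.
$$
\begin{array}{l|c|c}
p & e & \text{model}\\ \hline
\varnothing,\ z,\ w^{g-1} & 0 & \Lambda\\
w^i\quad(1\leq i\leq g-2) & 2i & M_{2i}\\
(z^2-2)\,w^{g-1} & k & M_k\\
zw^i\quad(1\leq i\leq g-1) & 2i & M'_{2i}\\
w^{g-1}a & k & M''_k
\end{array}
$$
Up to sign, $Y$ sends these skeins to the basis vectors in Lemmas~\ref{oddY} and~\ref{evenY}. Hence the quotient of $V$ by its torsion is
\begin{equation}\label{quot}
\bigoplus_p\ \sum_d\Lambda\,\Phi_d^{-e}\,p,
\end{equation}
where $d$ runs over all positive integers, except that $4\nmid d$ for the last line.

\begin{lem}\label{indep}
The space $V/\Phi_dV$ has infinite dimension. The skeins $p$ are linearly independent in it, provided that the fourth line is omitted when $4\mid d$.
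\end{lem}
\begin{proof}
For a polynomial $f(z)$ we have $\Psi_0(f)=\sum_{j\in\Z/N}(fw^{1-g})(q^jx)$. Taking $f=w^{g-1}\tr x^{sN}$, $s\geq1$, gives the first claim.

We check independence in each $\Z_2$-homology class. In the class $0$, the functions $\Psi_0(w^i)$, $0\leq i\leq g-1$, are non-zero and have poles of distinct orders $k-2i$ at $x=1$. If $\nu=1$, the remaining skein $(z^2-2)w^{g-1}$ has the value $N(x^2+x^{-2})$, which is independent of them. If $\nu>1$, its value is $0$, but its truncated sum with even colours is $\sum_{j=1}^{\nu-1}(q^{2j}+q^{-2j})=-2$.

For odd $N$ the class $\theta$ is treated in the same way, with $zw^{g-1}$ as the remaining skein and $\sum_{j=1}^{N-1}(q^j+q^{-j})=-2$. For even $N$ we need only $z\notin\Phi_dV$, which follows from \eqref{quot}.

Finally consider $w^{g-1}a$. For even $N$ it is non-zero by \eqref{quot}. For $N=1$ it is detected by $\Psi_{[a]}$. For odd $N>1$ its truncated sum with odd colours is $1$.
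\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\geq2$. By Theorem~\ref{DW} the torsion of $V$ is the direct sum of its $\Phi_d$-primary parts $T_d$. By Theorem~\ref{gen} we have $T_d\cap\Phi_dV=0$. So $T_d$ is a vector space over $\Lambda/\Phi_d$, and it embeds in $V/\Phi_dV$. It has finite codimension there by \eqref{quot}, hence countably infinite dimension by Lemma~\ref{indep}.

For each $p$ with $e>0$ and each $d$ occurring in \eqref{quot}, choose a lift $p_d\in V$ of $\Phi_d^{-e}p$. Since $\Phi_d$ is invertible on the other primary parts, we can arrange that $p-\Phi_d^ep_d\in T_d$. This element is congruent to $p$ modulo $\Phi_dV$. For the fourth line and $4\mid d$ it is therefore zero, by the last claim of Theorem~\ref{gen}. For each $d$, the other such elements are linearly independent by Lemma~\ref{indep}.

We obtain a map to $V$ from the direct sum of the model modules. The torsion of each model is spanned by the elements $p-\Phi_d^ep_d$, and the quotient is the corresponding summand of \eqref{quot}. So the map is injective on the torsion, and it is an isomorphism modulo torsion. In each $T_d$ choose a complement to the image; it has countably infinite dimension. Then $V$ is the direct sum of the models and of these complements. A skein that vanishes over $\Q(A)$ and lies in every $\Phi_dV$ is zero, because $T_d\cap\Phi_dV=0$.

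Let $g=1$. The spanning argument of \cite{Car} uses no division: the module is spanned by $\varnothing$ and the elements $(u)_T$, $0\neq u\in\Z^3$, of the standard tori. Any two vectors lie in a common standard torus. So by the proof of Lemma~\ref{abel}, the difference $(u)_T-(u')_T$ is killed by a product of distinct cyclotomic polynomials when $u\equiv u'$ modulo $2$. The $9$ generators are independent \cite{Gil}. Hence the module is $\Lambda^9\oplus\bigoplus_dT_d$ with $\Phi_dT_d=0$, and $\Psi_0$ shows as above that each $T_d$ has infinite dimension. This is the statement, since $M''_0\cong\Lambda\oplus\bigoplus_{4\nmid d}\Lambda/\Phi_d$.
\end{proof}

The proof of Theorem~\ref{gen} divides by integers, and it uses that every $\{n\}$ is a unit or a uniformizer of $\cO$. It therefore leaves the following open.

\begin{quest}
For $g\geq2$, what is the torsion submodule of $KM(\Sigma_g\times S^1;\Z[A^{\pm1}],A)$? Does it contain non-zero elements killed by an integer?
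\end{quest}

\end{document}
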